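\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbS}{\mathbb S}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\st}{\mathsf t}
\newcommand{\sK}{\mathsf K}

\title{Viscous and rate-independent damage in non-smooth domains\\ without gradient regularization}
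\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existence theorems for damage in elastic bodies obtain compactness from a gradient or nonlocal
term in the flow rule. We show that for viscous damage no such term is needed. The purely local
system has a global solution in every dimension, on every bounded Lipschitz domain with mixed
boundary conditions, for measurable coefficients and initial damage. Softening is allowed, and so
are tensorial damage variables and non-variational flow rules. Time-discrete and finite element
approximations converge strongly along subsequences, with no relation between step and mesh size.
For isotropic damage, every solution satisfies the energy identity, and the solution is unique if
the stiffness contrast is moderate. The proof is a Gronwall argument for an oscillation defect,
carried out at each material point separately.

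We then let the viscosity vanish. If the compliance is uniformly concave in the damage variable,
the limit solves the local rate-independent system and satisfies the energy balance. If its second
derivative is positive anywhere, there are data for which the limit has no jumps and yet loses
energy at a positive rate.
\end{abstract}

\section{Introduction}

The subject of this paper is the damage system
\begin{subequations}\label{sys}
\begin{align}
&-\operatorname{div}\big(g(z)\bbC\eps(u+u_D)\big)=\ell, \label{sys1}\\
&\partial\mathrm R_1(\dot z)+\epsilon\dot z+\partial I_{[0,\infty)}(z)+f'(z)
 +\tfrac12 g'(z)\,\bbC\eps(u+u_D):\eps(u+u_D)\ni0, \label{sys2}
\end{align}
\end{subequations}
posed in $Q=(0,T)\times\Omega$, with mixed boundary conditions for the displacement $u$.
The variable $z$ decreases from $1$ (sound material) to $0$ (maximal damage), and $g(z)$ is the
remaining stiffness. The potential $\mathrm R_1(v)$ equals $\kappa|v|$ for $v\le0$ and $+\infty$
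for $v>0$. The indicator function $I_{[0,\infty)}$ keeps $z$ nonnegative, and $\epsilon>0$ is the
viscosity. Damage is incomplete, that is, $g(0)>0$.

System \eqref{sys} is the viscous model of Knees, Rossi and Zanini \cite{KRZ15}, with one
essential change: \eqref{sys2} contains no differential operator in space. In \cite{KRZ15} the
flow rule includes a $q$-Laplacian of $z$, with $q$ larger than the dimension $d$. That term makes
the coefficient $g(z)$ continuous and provides all the compactness in $z$. We ask whether it can
be removed altogether, both for $\epsilon>0$ and in the rate-independent limit $\epsilon\to0$.

\paragraph{The viscous problem: difficulties and earlier work.}
In computational mechanics, rate dependence has long been used in place of an internal length to
regularize softening \cite{SJ87,Nee88,AD97}. The evidence for it consists mainly of linearized or
one-dimensional analyses and of simulations; see \cite{LKM22} for a recent comparison. The
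existence theory has taken another route. All results for viscous damage with $d\ge2$ that we know
of use a gradient term, as in the model of Fr\'emond and Nedjar \cite{FN96}, or a nonlocal one.
The operator is a fractional Laplacian in \cite{KRZ13} and a $q$-Laplacian with $q>d$ in
\cite{BM14,KRZ15,KRZ19}. The Laplacian is treated locally in time in \cite{BS04,AS20}, in the
plane in \cite{Neg19}, and for viscoelastic bodies in \cite{LRR24}. A second, nonlocal damage
field is introduced in \cite{MS19}. On non-smooth domains, \cite{KRZ15} obtains weak solutions
with an energy inequality, under a $W^{1,p}$-regularity hypothesis with $p>d$. The energy identity
is reached in \cite{KRZ19} for $C^{1,1}$ domains with pure Dirichlet conditions.

Without such a term, the available theories concern rate-independent evolution by global
minimization. There microstructures form, and one has to pass to homogenized coefficients
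\cite{FG06,GL09} or to Young measures \cite{FKS12}. A diffusion-free evolution of a conductivity
is solved in \cite{HMZ26}, but its energy is convex.

The obstacle in \eqref{sys} is easily located. The a priori bounds on $z$ allow arbitrarily fine
oscillations, and \eqref{sys1} is not stable under weak convergence of its coefficient. The
incremental minimum problem is in general nonconvex where the strain is large. A contraction
argument, or a Gronwall estimate in $L^2(\Omega)$, needs a bounded strain. But the strain is
typically unbounded at a re-entrant corner, or where the boundary condition changes type. On such
domains we know of no existence result even for short times.

\paragraph{The viscous problem: results.}
Our main result, Theorem \ref{thm:main}, gives global solutions for a class of local damage
systems that contains \eqref{sys}. The flow rule holds pointwise almost everywhere, and no
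elliptic regularity is used. The theorem also states that explicit and implicit time
discretizations, piecewise affine finite elements, and nonlocal averages of shrinking radius
converge strongly along subsequences, in any combination. Thus viscosity alone prevents the
formation of microstructure. For \eqref{sys}, Theorem \ref{thm:iso} adds the energy identity for
every solution, and a uniqueness criterion that always holds if $2g'(1)<g(0)$.

Here is the mechanism. Let $e$ be the weak limit of the approximate strains $e_n$. Define $z$ by
solving the flow rule with the strain $e$, and let $\omega$ be the weak limit of $|z_n-z|^2$.
The div-curl lemma localizes the elliptic estimate, and the flow rule is local to begin with.
With a bar denoting weak limits, we obtain
\begin{equation}\label{mechanism}
\overline{|e_n-e|^2}\le C(1+|e|^2)\,\omega,\qquad
\partial_t\omega\le C\big((1+|e|^2)\,\omega+\overline{|e_n-e|^2}\big).
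\end{equation}
Different points $x$ do not interact in \eqref{mechanism}. Gronwall's lemma at a fixed $x$ needs
only $\int_0^T|e(t,x)|^2\dd t<\infty$, and the energy bound gives this for almost every $x$.
Hence $\omega=0$.

Propagating an oscillation defect by a local differential inequality is an idea from fluid
mechanics, see Lions \cite{Lio98} and Bresch and Jabin \cite{BJ18}. The closest precedent that we
know is Masmoudi's treatment of polymeric flows \cite{Mas13}. The localization step is the
classical argument of Murat and Tartar \cite{Mur78}.

\paragraph{The vanishing viscosity analysis.}
For gradient models, the limit $\epsilon\to0$ leads to parameterized or Balanced Viscosity
solutions \cite{KRZ15,KRZ19,MRS16}, which keep a trace of viscosity only at jumps. Theorem
\ref{thm:vv} shows that for the local model, with $f=0$, the outcome is governed by the compliance
$1/g$. If $(1/g)''<0$, the material does not soften. Then viscous solutions converge strongly to a
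solution of the local rate-independent system, and the energy balance holds. If $(1/g)''>0$ at
some point, there are data for which the limit is continuous in time but violates the energy
balance on every time interval. So the gradient term is superfluous for $\epsilon>0$, whereas with
softening it cannot simply be dropped from the theory of Balanced Viscosity solutions.

\paragraph{Plan of the paper.}
Section \ref{s:2} contains the assumptions. In Section \ref{s:3} we state the results for the
viscous problem and prove the energy identity and the uniqueness criterion. Section \ref{s:4}
introduces the approximations, and Section \ref{s:5} derives the estimates for them. Theorem
\ref{thm:main} is proved in Section \ref{s:6}. The limit $\epsilon\to0$ is studied in Section
\ref{s:7}.

\section{Preliminaries}\label{s:2}

\subsection{Set-up}

\paragraph{Notation.}
We write $\bbS$ for the symmetric $d\times d$ matrices, $\eps(v)$ for the symmetrized gradient,
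and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The dependence of constitutive functions on $x$
is not displayed. The letters $c,C$ denote positive constants that may change from line to line.
Functions in $W^{1,1}(0,T;L^1(\Omega))$ are represented so that they are absolutely continuous in
$t$ for a.a.\ $x$.

\begin{assumption}[Domain and loads]\label{A:dom}
The set $\Omega\subset\R^d$ is a bounded Lipschitz domain, and $\Gamma_D\subset\partial\Omega$ is
closed and has positive surface measure. With
$\U=\{v\in H^1(\Omega;\R^d):v=0\text{ on }\Gamma_D\}$, the loads satisfy
$\ell\in C^1([0,T];\U^*)$ and $u_D\in C^1([0,T];H^1(\Omega;\R^d))$.
\end{assumption}

This assumption is in force throughout. By Korn's inequality we may take
$\|v\|_\U=\|\eps(v)\|_2$. The \emph{strain} associated with $u$ is $e=\eps(u+u_D)$.

\begin{assumption}[Isotropic damage]\label{A:iso}
The tensor $\bbC$ is measurable, bounded, symmetric and uniformly positive definite on $\bbS$, and
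$W(e):=\frac12\bbC e:e$. Moreover $\kappa\ge0$ and $f,g\in C^2([0,1])$, where $g$ is positive,
nondecreasing and convex.
\end{assumption}

The usual choices $g(z)=\eta+z$ and $g(z)=\eta+z^2$ with $\eta>0$ are admissible. The inclusion
\eqref{sys2} means that
\begin{equation}\label{flow}
\epsilon\dot z=-\big(f'(z)+g'(z)W(e)-\kappa\big)^+\ \text{ where }z>0,\qquad
\dot z=0\ \text{ where }z=0 .
\end{equation}
If $g'(0)=0$ and $f'(0)\le\kappa$, the constraint $z\ge0$ is inactive.

\paragraph{A general class of local systems.}
Existence will be proved for systems with an internal variable $y\in\R^m$,
\begin{equation}\label{gen}
-\operatorname{div}S(y,e)=\ell,\qquad \dot y=-F(y,e),\qquad y(0)=y_0,
\end{equation}
where $S=\partial_e\W$. Let $\rho(y,y')=\min\{|y-y'|,1\}$.

\begin{assumption}[General damage]\label{A:gen}
Let $K\subset\R^m$ be a closed convex cone. The maps $\W:\Omega\times\R^m\times\bbS\to\R$ and
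$F:\Omega\times\R^m\times\bbS\to K$ are Carath\'eodory functions, and $\W$ is of class $C^1$ in
$e$ with $\W(y,0)=0$. There are $\alpha,L>0$ such that, for a.a.\ $x$ and all arguments,
\begin{align}
&(S(y,e)-S(y,e')):(e-e')\ge\alpha|e-e'|^2,\qquad |S(y,e)-S(y,e')|\le L|e-e'|,\label{S1}\\
&|S(y,0)|\le L,\qquad |S(y,e)-S(y',e)|\le L(1+|e|)\rho(y,y'),\label{S2}\\
&|F(y,e)|\le L(1+|e|^2),\qquad |F(y,e)-F(y',e)|\le L(1+|e|^2)\rho(y,y'),\label{F1}\\
&|F(y,e)-F(y,e')|\le L(1+|e|+|e'|)|e-e'|,\label{F2}\\
&\W(y-k,e)\le\W(y,e)\quad\text{for all }k\in K.\label{irr}
\end{align}
\end{assumption}

Condition \eqref{irr} says that the evolution does not stiffen the material. We require neither
convexity in $y$ nor that $F$ derive from $\W$.

\begin{example}\label{ex:iso}
Under Assumption \ref{A:iso}, take $m=1$, $K=[0,\infty)$, $\hat y=\min\{y^+,1\}$ and
\[
\W(y,e)=g(\hat y)W(e),\qquad
F(y,e)=\epsilon^{-1}\big(f'(\hat y)+g'(\hat y)W(e)-\kappa\big)^+ .
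\]
Then Assumption \ref{A:gen} holds, even if $g$ is not convex. If $y$ solves \eqref{gen} with
$y_0=z_0\in[0,1]$, then $z=y^+$ satisfies \eqref{flow}.

In the same way one covers tension-compression splits $g(z)W_+(e)+W_-(e)$, where $W_\pm\ge0$ are
convex, vanish at $0$, have Lipschitz gradients and have a uniformly convex sum. Tensorial damage
corresponds to $y\in\bbS$, with $K$ the cone of positive semidefinite matrices.
\end{example}

\subsection{Properties of the energy functional}

For $y\in L^1(\Omega;\R^m)$ let
\[
\E(t,v,y)=\int_\Omega\W\big(y,\eps(v+u_D(t))\big)\dd x-\langle\ell(t),v\rangle .
\]
By \eqref{S1}, $\E(t,\cdot,y)$ has a unique minimizer $u_\V(t,y)$ on each closed subspace
$\V\subset\U$, and
\begin{equation}\label{convex}
\E(t,v,y)\ge\E(t,u_\V(t,y),y)+\tfrac\alpha2\|v-u_\V(t,y)\|_\U^2\qquad\text{for all }v\in\V .
\end{equation}

\begin{lemma}[Continuous dependence]\label{l:cont}
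Under Assumption \ref{A:gen}, $\|u_\V(t,y)\|_\U\le C$ for all $\V,t,y$. Suppose that $t_n\to t$,
that $\rho(y_n,y)\to0$ in measure, and that $\dist(v,\V_n)\to0$ for every $v\in\U$. Then
$u_{\V_n}(t_n,y_n)\to u_\U(t,y)$ in $\U$.
\end{lemma}

\begin{proof}
The bound follows by testing the Euler-Lagrange equation with the minimizer. Let $u=u_\U(t,y)$,
with strain $e$. Let $v_n$ be the projection of $u$ onto $\V_n$, and put
$w_n=u_{\V_n}(t_n,y_n)-v_n$. By \eqref{S1} and the two Euler-Lagrange equations,
\[
\alpha\|w_n\|_\U^2\le\langle\ell(t_n)-\ell(t),w_n\rangle
+\int_\Omega\big(S(y,e)-S(y_n,\eps(v_n+u_D(t_n)))\big):\eps(w_n)\dd x .
\]
Hence $\|w_n\|_\U\le C\big(|t_n-t|+\|u-v_n\|_\U+\|(1+|e|)\rho(y_n,y)\|_2\big)$. The right-hand
side tends to zero by dominated convergence.
\end{proof}

\section{The viscous problem}\label{s:3}

\subsection{Solutions: definition and main results}

\begin{definition}
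A \emph{solution} of \eqref{gen} is a pair $(u,y)$ with $y\in W^{1,1}(0,T;L^1(\Omega;\R^m))$ and
$y(0)=y_0$, such that $u(t)=u_\U(t,y(t))$ for all $t$ and $\dot y=-F(y,e)$ a.e.\ in $Q$. A solution
$(u,z)$ of \eqref{sys} is defined likewise, with $0\le z\le1$ and the flow rule \eqref{flow}.
\end{definition}

By Lemma \ref{l:cont}, every solution has $u\in C([0,T];\U)$.

\begin{theorem}[Global existence and strong approximation]\label{thm:main}
Under Assumptions \ref{A:dom} and \ref{A:gen}, problem \eqref{gen} has a solution for every
$y_0\in L^1(\Omega;\R^m)$. Moreover, every approximating sequence $(u_n,y_n)$, in the sense of
Definition \ref{def:approx} below, has a subsequence such that
\begin{equation}\label{conv}
\sup_{t\in[0,T]}\|u_n(t)-u(t)\|_\U\to0,\qquad y_n\to y\ \text{ in }W^{1,1}(0,T;L^1(\Omega;\R^m)),
\end{equation}
where $(u,y)$ is a solution.
\end{theorem}

For the isotropic model, define the stress, the reduced energy and the power of the loads by
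\begin{gather*}
\sigma=g(z)\bbC e,\qquad \I(t,z)=\int_\Omega f(z)\dd x+\min_{v\in\U}\E(t,v,z),\\
P(t)=\int_\Omega\sigma(t):\eps(\dot u_D(t))\dd x-\langle\dot\ell(t),u(t)\rangle .
\end{gather*}

\begin{theorem}[Isotropic damage]\label{thm:iso}
Let Assumptions \ref{A:dom} and \ref{A:iso} hold, let $\epsilon>0$, and let
$z_0:\Omega\to[0,1]$ be measurable.
\begin{enumerate}
\item System \eqref{sys} has a solution with $z(0)=z_0$.
\item Every solution satisfies $\dot z\in L^2(Q)$ and, for all $0\le s\le t\le T$,
\begin{equation}\label{EI}
\I(t,z(t))+\int_s^t\!\!\int_\Omega\big(\kappa|\dot z|+\epsilon|\dot z|^2\big)\dd x\dd r
=\I(s,z(s))+\int_s^tP\dd r .
\end{equation}
\item If a solution satisfies
\begin{equation}\label{crit}
4g'(1)^2\,\lim_{h\downarrow0}\|z(t)-z(t+h)\|_\infty<g(0)^2\qquad\text{for all }t\in[0,T),
\end{equation}
then it is the only solution with initial datum $z_0$.
\end{enumerate}
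\end{theorem}

Condition \eqref{crit} holds whenever $z$ is continuous in $L^\infty(\Omega)$, for instance if the
strain is bounded. It holds for all data if $2g'(1)<g(0)$. Under \eqref{crit}, the
approximations of $u$ and of $z=y^+$ converge without passing to a subsequence.

Part 1 follows from Theorem \ref{thm:main} and Example \ref{ex:iso}. Parts 2 and 3 rest on the
following consequence of \eqref{flow}, where $C_0=\kappa+\max|f'|$:
\begin{equation}\label{force}
g'(z)W(e)\le\epsilon|\dot z|+C_0\qquad\text{a.e.\ on }\{z>0\}.
\end{equation}

\subsection{Proof of the energy identity}

Let $J(t)=\E(t,u(t),z(t))$, which is continuous, and let $\Delta_h(t)=g(z(t))-g(z(t+h))\ge0$. We
compute $\E(t+h,u(t),z(t+h))$ in two ways. By minimality of $u(t+h)$, it equals $J(t+h)+q_h(t)$,
where
\[
q_h(t)=\int_\Omega g(z(t+h))\,W\big(\eps(u(t+h)-u(t))\big)\dd x .
\]
It also equals $J(t)-\int_\Omega\Delta_hW(e(t))\dd x+hP(t)+o(h)$. The remainder is uniform in $t$,
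because $(r,t,t')\mapsto\partial_t\E(r,u(t),z(t'))$ is continuous on $[0,T]^3$. Thus
\begin{equation}\label{dq}
\frac{J(t)-J(t+h)}h+P(t)+o(1)=\int_\Omega\frac{\Delta_h}hW(e(t))\dd x+\frac{q_h(t)}h .
\end{equation}
Testing the difference of the equilibrium equations at $t$ and $t+h$ with $u(t+h)-u(t)$ gives
\[
0\le q_h(t)\le Ch^2+C\int_\Omega\Delta_h^2\,W(e(t))\dd x .
\]

We have $\Delta_h/h\to g'(z)|\dot z|$ a.e.\ in $Q$. Integrating \eqref{dq} in time and using
Fatou's lemma, we find $g'(z)|\dot z|W(e)\in L^1(Q)$. By \eqref{flow},
\begin{equation}\label{diss}
\kappa|\dot z|+\epsilon|\dot z|^2=\big(f'(z)+g'(z)W(e)\big)|\dot z| ,
\end{equation}
so $\dot z\in L^2(Q)$. Now the convexity of $g$ and \eqref{force} yield
\[
0\le\frac{\Delta_h}hW(e(t))\le\big(\epsilon|\dot z(t)|+C_0\big)\frac{z(t)-z(t+h)}h .
\]
This also holds where $z(t)=0$, since there $\Delta_h=0$. The right-hand side converges in
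$L^1((0,T')\times\Omega)$ for each $T'<T$. By Vitali's theorem, $\Delta_hW(e)/h\to g'(z)|\dot z|W(e)$
and $\Delta_h^2W(e)/h\to0$ in that space. Hence \eqref{dq} gives
\[
J(s)-J(t)+\int_s^tP\dd r=\int_s^t\!\!\int_\Omega g'(z)|\dot z|W(e)\dd x\dd r
\]
for $t<T$, and for $t=T$ by continuity. Together with \eqref{diss}, this is \eqref{EI}.\qed

\subsection{Proof of the uniqueness criterion}

Let $z_1$ satisfy \eqref{crit}, and let $z_2$ be a solution that coincides with $z_1$ up to a time
$t_0<T$. By continuity, it suffices to show that they coincide on $[t_0,t_0+h]$ for some $h>0$.

Put $z_+=\max\{z_1,z_2\}$, $z_-=\min\{z_1,z_2\}$ and $w=z_+-z_-$. At each $(t,x)$, let $e_\pm$ be
the strain of the solution that takes the value $z_\pm$, with $e_+=e_1$ and $e_-=e_2$ where $w=0$.
Write $|\xi|_\bbC^2=2W(\xi)$, $\delta=|e_1-e_2|_\bbC$ and $\Gamma=g'(1)=\max g'$.

Testing the difference of the equilibrium equations with $u_1-u_2$ gives
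\[
\int_\Omega g(z_-)\delta^2\dd x=-\int_\Omega(g(z_+)-g(z_-))\,\bbC e_+:(e_+-e_-)\dd x .
\]
By convexity, $g(z_+)-g(z_-)\le g'(z_+)w$. Also $z_+>0$ where $w>0$. So \eqref{force} implies
\begin{equation}\label{u1}
g(0)^2\int_\Omega\delta^2\dd x\le\int_\Omega g'(z_+)^2w^2|e_+|_\bbC^2\dd x
\le2\Gamma\int_\Omega w^2\big(\epsilon|\dot z_+|+C_0\big)\dd x .
\end{equation}

Almost everywhere on $\{w=0\}\cup\{z_-=0\}$ we have $\dot w\le0$. Elsewhere we use \eqref{flow},
the inequalities $g'(z_-)\le g'(z_+)$ and $W(e_-)-W(e_+)\le|e_-|_\bbC\,\delta$, and then
\eqref{force}. With $C_1=\max|f''|$, this gives
\[
\epsilon\dot w\le C_1w+\big[2\Gamma(\epsilon|\dot z_-|+C_0)\big]^{1/2}\delta .
\]
The total variation of $z_-(\cdot,x)$ is at most $1$. Hence, for a.a.\ $x$,
\[
\sup_{[t_0,t_0+h]}w^2\le\frac{2\Gamma}{\epsilon^2}\exp\Big(\frac{2C_1h}\epsilon\Big)
(\epsilon+C_0h)\int_{t_0}^{t_0+h}\delta^2\dd t .
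\]
The variation of $z_+(\cdot,x)$ on $[t_0,t_0+h]$ is at most $\mu_h=\|z_1(t_0)-z_1(t_0+h)\|_\infty$.
Integrating \eqref{u1} in time, we find for $X=\int_{t_0}^{t_0+h}\int_\Omega\delta^2$ that
\[
g(0)^2X\le4\Gamma^2\exp\Big(\frac{2C_1h}\epsilon\Big)
\Big(1+\frac{C_0h}\epsilon\Big)\Big(\mu_h+\frac{C_0h}\epsilon\Big)X .
\]
For small $h$, \eqref{crit} forces $X=0$, and then $w=0$.\qed

\section{Discretization of the viscous problem}\label{s:4}

We treat several approximations at once. They are described by the following objects.
\begin{itemize}
\item Nondecreasing maps $\st_n:[0,T]\to[0,T]$ that converge uniformly to the identity.
\item Closed subspaces $\U_n\subset\U$ such that, for all $v\in\U$ and $\phi\in C_c^\infty(\Omega)$,
\begin{equation}\label{spaces}
\dist(v,\U_n)\to0,\qquad
\sup\{\dist(\phi w,\U_n):w\in\U_n,\ \|w\|_\U\le1\}\to0 .
\end{equation}
\item Operators $\sK_n$, each of which is the identity or the convolution, after extension by
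zero, with a probability density supported in a ball $B_{r_n}(0)$, where $r_n\to0$.
\end{itemize}

\begin{definition}\label{def:approx}
We call $(u_n,y_n)$ an \emph{approximating sequence} if $y_n\in W^{1,1}(0,T;L^1(\Omega;\R^m))$,
$y_n(0)\to y_0$ in $L^1$, and
\begin{equation}\label{approx}
u_n(t)=u_{\U_n}(\st_n(t),\bar y_n(t))\ \text{ for all }t,\qquad
\dot y_n=-F(\bar y_n,\sK_ne_n)\ \text{ a.e.\ in }Q .
\end{equation}
Here $\bar y_n=y_n\circ\st_n$ and $e_n=\eps(u_n+u_D\circ\st_n)$.
\end{definition}

\begin{example}[Time discretization]\label{ex:euler}
Let $\tau=T/n$, $t_k=k\tau$ and $y^0=y_0$. The explicit scheme
\[
u^k=u_{\U_n}(t_k,y^k),\qquad e^k=\eps(u^k+u_D(t_k)),\qquad y^{k+1}=y^k-\tau F(y^k,\sK_ne^k)
\]
is always well defined. Let $y_n$ be the piecewise affine interpolant, and let $\st_n=t_k$ on
$[t_k,t_{k+1})$ and $\st_n(T)=T$. Then \eqref{approx} holds. Taking $\U_n=\U$ and
$\sK_n=\mathrm{Id}$, we see that approximating sequences exist. Solutions of the implicit scheme
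correspond to $\st_n=t_{k+1}$ on $(t_k,t_{k+1}]$ and $\st_n(0)=0$.
\end{example}

\begin{example}[Finite elements]
Let $\Omega$ be a polyhedron with shape-regular simplicial meshes of size $h_n\to0$, such that
$\Gamma_D$ is a union of mesh faces. Let $\U_n$ consist of the piecewise affine functions in $\U$.
The first condition in \eqref{spaces} is standard. The second is the superapproximation property
of \cite{NS74}. Indeed, for $w\in\U_n$ the nodal interpolant $\Pi$ satisfies, on each simplex
$\Delta$,
\[
\|\nabla(\phi w-\Pi(\phi w))\|_{L^2(\Delta)}
\le Ch_n|\Delta|^{1/2}\|\nabla^2(\phi w)\|_{L^\infty(\Delta)}\le C_\phi h_n\|w\|_{H^1(\Delta)},
\]
because $w$ is affine on $\Delta$.
\end{example}

\section{A priori estimates}\label{s:5}

In this section and the next, Assumption \ref{A:gen} holds and $(u_n,y_n)$ is an approximating
sequence. Subsequences are not relabeled.

\subsection{Energy estimate and compactness in time}

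Lemma \ref{l:cont} and \eqref{F1} give
\begin{equation}\label{basic}
\sup_t\|e_n(t)\|_2+\|\dot y_n\|_{L^\infty(0,T;L^1)}\le C,\qquad\text{hence}\qquad
\sup_t\|\bar y_n(t)-y_n(t)\|_1\to0 .
\end{equation}

\begin{lemma}\label{l:helly}
There are a subsequence and a bounded measurable map $u:[0,T]\to\U$ such that
$u_n(t)\weakto u(t)$ in $\U$ for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $s<t$. Since $F$ takes values in $K$, we have $\bar y_n(s)-\bar y_n(t)\in K$ a.e. We apply
\eqref{convex} with $v=u_n(s)$, then \eqref{irr}, then the Lipschitz continuity of the loads:
\begin{align*}
\E(\st_n(t),u_n(t),\bar y_n(t))+\tfrac\alpha2\|u_n(t)-u_n(s)\|_\U^2
&\le\E(\st_n(t),u_n(s),\bar y_n(s))\\
&\le\E(\st_n(s),u_n(s),\bar y_n(s))+C(\st_n(t)-\st_n(s)).
\end{align*}
So the functions $\mu_n(t)=C\st_n(t)-\E(\st_n(t),u_n(t),\bar y_n(t))$ are nondecreasing and
uniformly bounded, and
\[
\tfrac\alpha2\|u_n(t)-u_n(s)\|_\U^2\le\mu_n(t)-\mu_n(s).
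\]
By Helly's theorem we may assume that $\mu_n\to\mu$ pointwise. We may also assume that
$u_n(s)\weakto u(s)$ for all $s$ in a countable dense set $D$ that contains the discontinuity
points of $\mu$. If $t\notin D$, every weak cluster point of $(u_n(t))$ lies within
$C|\mu(t)-\mu(s)|^{1/2}$ of $u(s)$, for each $s\in D$. Letting $s\to t$ shows that the cluster
point is unique. The limit $u$ is continuous at every point outside $D$, hence measurable.
\end{proof}

From now on,
\[
e=\eps(u+u_D),\qquad M=1+|e|^2\in L^\infty(0,T;L^1(\Omega)),\qquad \eta_n=\sK_ne_n-e .
\]

\subsection{A localized estimate for the strains}

In the next lemma $y$ is arbitrary. In particular, we do not assume that $u$ is in equilibrium
with $y$.

\begin{lemma}\label{l:local}
Let $y\in C([0,T];L^1(\Omega;\R^m))$ and $\bar\rho_n=\rho(\bar y_n,y)$. Suppose that
$\bar\rho_n^2\weakto\omega$ weakly$^*$ in $L^\infty(Q)$. Then, for all $t\in[0,T]$ and
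$0\le\phi\in C_c^\infty(\Omega)$,
\begin{equation}\label{local}
\limsup_{n\to\infty}\int_0^t\!\!\int_\Omega\phi\,|\eta_n|^2\dd x\dd s
\le C\int_0^t\!\!\int_\Omega\phi\,M\omega\dd x\dd s ,
\end{equation}
where $C$ depends only on $\alpha$ and $L$.
\end{lemma}

\begin{proof}
Fix a time $s$ and omit it from the notation. The stresses $\sigma_n=S(\bar y_n,e_n)$ are bounded
in $L^2$. By \eqref{spaces}, there are $w_n\in\U_n$ with $w_n-\phi(u_n-u)\to0$ in $\U$. In
particular $w_n\weakto0$, and therefore
\[
\int_\Omega\sigma_n:\eps(w_n)\dd x=\langle\ell(\st_n(s)),w_n\rangle\to0 .
\]
By Rellich's theorem $u_n\to u$ in $L^2$, so the term containing $\nabla\phi$ vanishes in the
limit. Hence $\int_\Omega\phi\,\sigma_n:(e_n-e)\dd x\to0$. Since $e_n\weakto e$, we obtain
\[
a_n(s):=\int_\Omega\phi\,\big(\sigma_n-S(y,e)\big):(e_n-e)\dd x\to0 .
\]
By \eqref{S1} and \eqref{S2},
\begin{align*}
\alpha\int_\Omega\phi|e_n-e|^2\dd x
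&\le a_n(s)+\int_\Omega\phi\,\big(S(y,e)-S(\bar y_n,e)\big):(e_n-e)\dd x\\
&\le a_n(s)+\frac\alpha2\int_\Omega\phi|e_n-e|^2\dd x+\frac{L^2}\alpha\int_\Omega\phi M\bar\rho_n^2\dd x .
\end{align*}
The functions $a_n$ are uniformly bounded, and $\phi M\in L^1(Q)$. Integrating in $s$ proves
\eqref{local} with $e_n-e$ in place of $\eta_n$.

Finally, $|\eta_n|^2\le2\sK_n(|e_n-e|^2)+2|\sK_ne-e|^2$ by Jensen's inequality. The last term
tends to zero in $L^1(Q)$. The adjoint operators satisfy $\sK_n^*\phi\to\phi$ uniformly. In view
of \eqref{basic}, this gives \eqref{local}.
\end{proof}

\section{Proof of Theorem \ref{thm:main} on the existence of viscous solutions}\label{s:6}

By Example \ref{ex:euler}, it suffices to prove the convergence statement. We start from the
subsequence of Lemma \ref{l:helly}.

\paragraph{Step 1: the candidate for the limit.}
By Fubini's theorem, $M(\cdot,x)\in L^1(0,T)$ for a.a.\ $x$. For such $x$, \eqref{F1} shows that
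the ordinary differential equation
\begin{equation}\label{ode}
\dot y(t,x)=-F\big(y(t,x),e(t,x)\big),\qquad y(0,x)=y_0(x),
\end{equation}
has a unique absolutely continuous solution on $[0,T]$. It is jointly measurable, being the limit
of the Picard iterates. Since $|\dot y|\le LM$, we have $y\in W^{1,1}(0,T;L^1(\Omega;\R^m))$.

Let $\rho_n=\rho(y_n,y)$ and $\bar\rho_n=\rho(\bar y_n,y)$. Both take values in $[0,1]$, and their
difference tends to zero in $L^1(Q)$ by \eqref{basic}. Along a subsequence, $\rho_n^2$ and
$\bar\rho_n^2$ thus converge weakly$^*$ in $L^\infty(Q)$ to the same function $\omega\ge0$.

\paragraph{Step 2: a closed inequality for the defect.}
We compare $F(\bar y_n,\sK_ne_n)$ with $F(\bar y_n,e)$ by \eqref{F2}, and the latter with $F(y,e)$
by \eqref{F1}. This gives
\begin{equation}\label{rates}
|\dot y_n-\dot y|\le L(1+2|e|+|\eta_n|)|\eta_n|+LM\bar\rho_n .
\end{equation}
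Note that only the limit strain appears in the weights. Since $\rho_n\le1$, Young's inequality
yields
\[
\partial_t\rho_n^2\le2\rho_n|\dot y_n-\dot y|\le C\big(M\rho_n^2+M\bar\rho_n^2+|\eta_n|^2\big).
\]
We integrate in time, multiply by $0\le\phi\in C_c^\infty(\Omega)$ and use Lemma \ref{l:local}.
As $\rho_n(0)\to0$ in $L^2$, we obtain for every $t$
\begin{equation}\label{closed}
\limsup_{n\to\infty}\int_\Omega\phi\,\sup_{s\le t}\rho_n^2(s)\dd x
\le C\int_\Omega\phi\int_0^tM\omega\dd s\dd x ,
\end{equation}
with $C$ independent of $\phi$ and $t$.

\paragraph{Step 3: Gronwall's lemma at each point.}
Multiply \eqref{closed} by $0\le\chi\in C_c(0,T)$ and integrate in $t$. The integrals on the left
are uniformly bounded, so Fatou's lemma for the upper limit gives
\[
\int_Q\chi\phi\,\omega\dd x\dd t\le C\int_Q\chi\phi\int_0^tM\omega\dd s\dd x\dd t .
\]
Since $\chi$ and $\phi$ are arbitrary,
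\[
\omega(t,x)\le C\int_0^tM(s,x)\,\omega(s,x)\dd s\qquad\text{for a.a.\ }(t,x)\in Q .
\]
For a.a.\ $x$, the function $\omega(\cdot,x)$ is bounded and $M(\cdot,x)$ is integrable.
Gronwall's lemma gives $\omega=0$. By \eqref{closed}, $\sup_{s\le T}\rho_n(s)\to0$ in measure on
$\Omega$.

\paragraph{Step 4: conclusion.}
Let $s_n\to t$ in $[0,T]$. By Step 3 and the continuity of $y$ in $L^1$, we have
$\rho(\bar y_n(s_n),y(t))\to0$ in measure. Lemma \ref{l:cont} then gives
$u_n(s_n)\to u_\U(t,y(t))$ in $\U$. Hence $u(t)=u_\U(t,y(t))$ for all $t$, and $u_n\to u$
uniformly. Together with \eqref{ode}, this shows that $(u,y)$ is a solution. Finally,
$\eta_n\to0$ in $L^2(Q)$, so \eqref{rates} implies $\dot y_n\to\dot y$ in $L^1(Q)$. This proves
\eqref{conv}.\qed

\section{Vanishing viscosity limit}\label{s:7}

We return to \eqref{sys}. In addition to Assumption \ref{A:iso}, let $f=0$, $\kappa>0$ and
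$g\in C^3([0,1])$. We shall work with the compliance and the stress, and so we set
\[
\theta=\frac1g,\qquad b=-\theta'\ge0,\qquad
\langle\sigma,\sigma'\rangle_*=\bbC^{-1}\sigma:\sigma',\qquad
Y=\tfrac12|\sigma|_*^2=\tfrac12\langle\sigma,\sigma\rangle_* .
\]
Then $e=\theta(z)\bbC^{-1}\sigma$ and $g'(z)W(e)=b(z)Y$. A state is called \emph{stable} if
$b(z)Y\le\kappa$ a.e.\ on $\{z>0\}$. If $\theta''<0$, the critical stress grows as the material
is damaged. Where $\theta''>0$ it decreases, and the material softens.

\subsection{The vanishing viscosity result}

\begin{theorem}\label{thm:vv}\leavevmode
\begin{enumerate}
\item Suppose that $\theta''<0$ on $[0,1]$ and that the initial state is stable. Then there is a
family $(u_\epsilon,z_\epsilon)$ of solutions of \eqref{sys} with $z_\epsilon(0)=z_0$ that is
bounded in $H^1(0,T;\U\times L^2(\Omega))$. Every sequence $\epsilon_n\to0$ has a subsequence along
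which they converge in $C([0,T];\U\times L^2(\Omega))$. The limit solves \eqref{sys} with
$\epsilon=0$, the flow rule holding a.e.\ in $Q$. It satisfies \eqref{EI} with $\epsilon=0$.
\item Suppose that $\theta''>0$ at some point. Let $\Omega=(0,1)^d$, $T=1$ and $\bbC=\mathrm{Id}$.
Then there are loads and an affine, stable $z_0$ with the following properties. For each
$\epsilon>0$ the solution is unique. For each $t$, it converges in $\U\times L^2(\Omega)$ as
$\epsilon\to0$. The limit is stable at all times, and $z$ is Lipschitz continuous in time with
values in $L^1(\Omega)$. Nevertheless, there is $D>0$ such that for all $0\le s<t\le1$
\begin{equation}\label{anomalous}
\I(t,z(t))+\kappa\|z(t)-z(s)\|_1+D(t-s)\le\I(s,z(s))+\int_s^tP\dd r .
\end{equation}
\end{enumerate}
\end{theorem}

The second case includes $g=\eta+z$, and $g=\eta+z^2$ for $\eta<3$. A Balanced Viscosity solution
without jumps satisfies \eqref{anomalous} with $D=0$ and with equality. Hence the limit in part 2
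is not such a solution.

\subsection{Proof in the absence of softening}

Here $b'\ge c>0$ on $[0,1]$. Steps 3 and 4 use a relative energy of the kind that gives
uniqueness for smooth convex rate-independent systems \cite{MT04}. Our functional lacks the
required smoothness on $L^2$, so we again argue at each point separately.

\paragraph{Step 1: a uniform estimate.}
Since $\theta$ is positive and concave, $(z,e)\mapsto W(e)/\theta(z)$ is convex. Starting from
$z^0=z_0$ and $u^0=u_\U(0,z_0)$, we can therefore choose a minimizer $(u^k,z^k)$ of
\[
\E(t_k,u,z)+\int_\Omega\Big(\kappa(z^{k-1}-z)+\frac\epsilon{2\tau}(z^{k-1}-z)^2\Big)\dd x
\qquad\text{over }u\in\U,\ 0\le z\le z^{k-1}.
\]
Put $v^k=(z^{k-1}-z^k)/\tau$ and $v^0=0$. Pointwise minimality in $z$, and stability for $k=0$,
give
\begin{equation}\label{KKT}
b(z^k)Y^k\le\kappa+\epsilon v^k\ \text{ where }z^k>0,\qquad
b(z^k)Y^k\ge\kappa+\epsilon v^k\ \text{ where }v^k>0 .
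\end{equation}
Thus $z^k=(z^{k-1}-\tau F(z^k,e^k))^+$, with $F$ from Example \ref{ex:iso}. Let $y^0=z_0$ and
$y^k=y^{k-1}-\tau F(z^k,e^k)$. Since $F\ge0$, induction gives $z^k=(y^k)^+$. So $y^k$ solves the
implicit scheme of Example \ref{ex:euler}. By Theorem \ref{thm:main}, a subsequence converges as
$\tau\to0$, and yields a solution $(u_\epsilon,z_\epsilon)$.

Write $\Delta a=a^k-a^{k-1}$ and $\theta^k=\theta(z^k)$. Then
\[
\Delta\sigma:\Delta e=\tfrac12(\theta^k+\theta^{k-1})|\Delta\sigma|_*^2+\Delta\theta\,\Delta Y .
\]
Consider a point where $v^k>0$. There $z^{k-1}>0$ and $Y^k\ge\kappa/b(1)$. Moreover
$\Delta\theta=\tau v^k\bar b$, where the mean value $\bar b$ of $b$ satisfies
$b(z^k)+c\tau v^k\le\bar b\le b(z^{k-1})-c\tau v^k$. By \eqref{KKT},
\begin{align*}
\Delta\theta\,\Delta Y
&\ge\tau v^k\big(b(z^k)Y^k-b(z^{k-1})Y^{k-1}\big)+c|\Delta z|^2Y^k\\
&\ge\tau\epsilon\,v^k(v^k-v^{k-1})+c|\Delta z|^2(1+Y^k).
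\end{align*}
The resulting bound is trivially true where $v^k=0$. Since
$|\Delta e|^2\le C(|\Delta\sigma|^2+|\Delta z|^2Y^k)$, we conclude that
\[
\Delta\sigma:\Delta e\ge c\big(|\Delta\sigma|^2+|\Delta e|^2+|\Delta z|^2\big)
+\tfrac12\tau\epsilon\big((v^k)^2-(v^{k-1})^2\big).
\]
On the other hand, the equilibrium equations give
\[
\int_\Omega\Delta\sigma:\Delta e\dd x=\int_\Omega\Delta\sigma:\eps(\Delta u_D)\dd x
+\langle\Delta\ell,\Delta u\rangle\le C\tau\big(\|\Delta\sigma\|_2+\|\Delta e\|_2+\tau\big).
\]
We apply Young's inequality, divide by $\tau$, sum over $k$, and let $\tau\to0$. This shows that
$\sigma_\epsilon$, $e_\epsilon$ and $z_\epsilon$ are bounded in $H^1(0,T;L^2)$, uniformly in
$\epsilon$. Hence $u_\epsilon$ is bounded in $H^1(0,T;\U)$.

\paragraph{Step 2: localization on compact sets.}
We now write $n$ for $\epsilon_n$ in subscripts and put $\theta_n=\theta(z_n)$. Along a
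subsequence, $(u_n,\sigma_n,z_n)\weakto(u,\sigma,\bar z)$ in $H^1(0,T;\U\times L^2\times L^2)$,
and $u_n\to u$ in $C([0,T];L^2)$. Let $\xi_n=\sigma_n-\sigma$. Then $\xi_n(0)=0$, and $\xi_n(t)$
is orthogonal to $\eps(\U)$ for all $t$. Fix $t$ and set $X_n=\int_0^t\xi_n:\dot e_n\dd s$. We
claim that
\begin{equation}\label{compactset}
\limsup_{n\to\infty}\int_AX_n\dd x\le0\qquad\text{for every compact }A\subset\Omega .
\end{equation}

For $\phi\in C_c^\infty(\Omega)$, orthogonality gives
\[
\int_\Omega\phi X_n\dd x
=\int_0^t\!\!\int_\Omega\xi_n:\big(\phi\,\eps(\dot u_D)-\dot u_n\otimes\nabla\phi\big)\dd x\dd s .
\]
This tends to zero. Indeed, write $\dot u_n=\dot u+(\dot u_n-\dot u)$, use $\xi_n\weakto0$ for the
terms with a fixed factor, and integrate the remaining term by parts in time.

Next, $\sigma_n:\dot e_n=\partial_t(\theta_nY_n)+\dot\theta_nY_n\ge\partial_t(\theta_nY_n)$.
Therefore
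\[
X_n\ge-\theta(z_0)Y(0)-\int_0^t|\sigma||\dot e_n|\dd s ,
\]
and the negative parts $X_n^-$ are equi-integrable on $\Omega$. If $1_A\le\phi\le1$, then
\[
\int_AX_n\dd x\le\int_\Omega\phi X_n\dd x+\int_{\operatorname{supp}\phi\setminus A}X_n^-\dd x .
\]
Shrinking $\operatorname{supp}\phi$ to $A$ proves \eqref{compactset}.

\paragraph{Step 3: a pointwise relative energy inequality.}
Let $Z(r)$ be the largest $\zeta\in[0,1]$ with $\frac12b(\zeta)r^2\le\kappa$, and let $Z(r)=0$ if
there is none. Since $b'\ge c$, the function $Z$ is nonincreasing and Lipschitz. Define
\[
z(t,x)=\min\Big\{z_0(x),\ Z\Big(\max_{s\le t}|\sigma(s,x)|_*\Big)\Big\},\qquad
Y=\tfrac12|\sigma|_*^2 .
\]
Stability gives $z(0)=z_0$. The running maximum has zero derivative a.e.\ on the set where it
exceeds $|\sigma|_*$. Hence, a.e.\ in $Q$,
\begin{equation}\label{RI}
-C|\dot\sigma|\le\dot z\le0,\qquad b(z)Y\le\kappa\ \text{ where }z>0,\qquad
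b(z)Y=\kappa\ \text{ where }\dot z\ne0 .
\end{equation}
We abbreviate $\theta(z)$ by $\theta$ and put
\[
\hat e=\theta\,\bbC^{-1}\sigma,\qquad \delta_n=z_n-z,\qquad
\pi_n=|\delta_n|\big(|\delta_n|+|\xi_n|\big),\qquad Y_c=\kappa/b .
\]

Fix $\lambda\in(0,1)$ and a point $x$ with $z(t,x)\ge\lambda$. In the rest of this step we work on
$[0,t]$ at this point, and constants may depend on $\lambda$. There $Y\le Y_c(z)\le C$, so
$|\partial_t\hat e|\le C|\dot\sigma|$. Also $Y_c\in C^2([\lambda/2,1])$. Differentiating
$e_n=\theta_n\bbC^{-1}\sigma_n$ and $\hat e$, we find
\begin{equation}\label{identity}
\xi_n:\partial_t(e_n-\hat e)=\partial_t\big(\tfrac12\theta_n|\xi_n|_*^2\big)+\dot\theta_n(Y_n-Y)
-\dot\theta\,\langle\sigma,\xi_n\rangle_*+(\theta_n-\theta)\langle\dot\sigma,\xi_n\rangle_* .
\end{equation}
The last term is at least $-C|\dot\sigma|\pi_n$. For the two middle terms we introduce
\[
R_n=-\kappa\delta_n-Y_c(z)(\theta_n-\theta)\ge c\,\delta_n^2 ,
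\]
where the inequality follows from the uniform concavity of the compliance. Since
$Y_c(z)\dot\theta=-\kappa\dot z$,
\[
\dot R_n=\kappa|\dot z_n|-Y_c(z)\dot\theta_n-Y_c'(z)\dot z\,(\theta_n-\theta).
\]
By \eqref{flow}, $\dot\theta_nY_n=b(z_n)Y_n|\dot z_n|\ge\kappa|\dot z_n|$. Moreover
$\dot\theta_n\ge0$, $Y\le Y_c(z)$ and $\theta_n-\theta=-b(z)\delta_n+O(\delta_n^2)$. Therefore
\begin{equation}\label{middle}
\dot\theta_n(Y_n-Y)-\dot\theta\,\langle\sigma,\xi_n\rangle_*
\ge\dot R_n+b(z)|\dot z|\big[Y_c'(z)\delta_n-\langle\sigma,\xi_n\rangle_*\big]-C|\dot z|\delta_n^2 .
\end{equation}
We estimate the bracket at times when $\dot z\ne0$, so that $Y=Y_c(z)$. If $z_n\ge\lambda/2$, then
\eqref{flow} gives
\[
\langle\sigma,\xi_n\rangle_*\le Y_n-Y\le Y_c(z_n)-Y_c(z)+C\epsilon_n|\dot z_n|
\le Y_c'(z)\delta_n+C\delta_n^2+C\epsilon_n|\dot z_n| .
\]
If $z_n<\lambda/2$, then $|\delta_n|\ge\lambda/2$, and the bracket is at least
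$-C(|\delta_n|+|\xi_n|)\ge-C\pi_n$. Inserting \eqref{middle} into \eqref{identity} and
integrating, we arrive at
\begin{equation}\label{relative}
c\,\pi_n(t)\le X_n-\int_0^t\xi_n:\partial_t\hat e\dd s
+C\int_0^t|\dot\sigma|\big(\pi_n+\epsilon_n|\dot z_n|\big)\dd s
\qquad\text{a.e.\ on }\{z(t)\ge\lambda\}.
\end{equation}

\paragraph{Step 4: conclusion.}
The functions $\pi_n$ are bounded in $L^\infty(0,T;L^2)\cap H^1(0,T;L^1)$. So we may assume that
$\pi_n(t)\weakto\pi(t)$ in $L^2$ for every $t$. Integrate \eqref{relative} over a compact set
$A\subset\{z(t)\ge\lambda\}$ and use \eqref{compactset}. The terms containing $\partial_t\hat e$
and $\epsilon_n$ tend to zero. Since $A$ and $t$ are arbitrary,
\[
\pi(t,x)\le C\int_0^t|\dot\sigma(s,x)|\,\pi(s,x)\dd s
\qquad\text{for a.a.\ }(t,x)\text{ with }z(t,x)\ge\lambda .
\]
For each $x$, these times form an interval starting at $0$. Gronwall's lemma at fixed $x$ gives
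$\pi=0$ a.e.\ on $\{z\ge\lambda\}$. As $\lambda$ is arbitrary, $z_n\to z$ in $L^2(\{z>0\})$.

In particular, $\bar z=z$ on $\{z>0\}$. For a.a.\ $x$, both functions are continuous,
nonincreasing and nonnegative in $t$, and they have the same initial value. So $\bar z=0$ on
$\{z=0\}$. On this set the weak convergence $z_n\weakto0$ is strong, because $0\le z_n\le1$.
Hence $z_n\to z$ in $L^2(Q)$, and by equicontinuity in $C([0,T];L^2)$.

By Lemma \ref{l:cont}, $u_n\to u$ uniformly in $\U$ and $u(t)=u_\U(t,z(t))$. Thus
$\sigma=g(z)\bbC e$, and \eqref{RI} is the flow rule \eqref{sys2} with $\epsilon=0$. Finally,
$\epsilon_n\|\dot z_n\|_{L^2(Q)}^2\le C\epsilon_n$, so we can pass to the limit in
\eqref{EI}.\qed

\subsection{Proof in the presence of softening}

The idea is that different layers of the body snap at different times. A similar mechanism
produces hysteresis in chains of bistable springs \cite{MT12}.

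Choose $0<\zeta_0<\zeta_1<\zeta_2<1$ such that $b>0$ and $b'<0$ on $[\zeta_0,\zeta_2]$. By Sard's
theorem we can arrange that $b([\zeta_1,\zeta_2])$ contains neither $b(0)$ nor a critical value of
$b$. Put $\zeta(r)=\zeta_1+(\zeta_2-\zeta_1)r$, and take $\Gamma_D=\partial\Omega\cap\{x_1=0\}$,
$u_D=0$ and
\[
z_0(x)=\zeta(x_1),\qquad Y(t)=\frac\kappa{b(\zeta(t))},\qquad p=\sqrt{2Y},\qquad
\langle\ell(t),v\rangle=p(t)\int_{\partial\Omega\cap\{x_1=1\}}v_1 .
\]
The function $Y$ is increasing. If $z$ depends only on $(t,x_1)$, the equilibrium displacement is
$p\,\mathbf e_1\int_0^{x_1}\theta(z)$, and the stress is $p\,\mathbf e_1\otimes\mathbf e_1$. The
flow rule then reduces to
\[
\epsilon\dot z_\epsilon=-\big(b(z_\epsilon)Y(t)-\kappa\big)^+\qquad\text{while }z_\epsilon>0 .
\]
Solving this equation for each $x_1$ gives a solution of \eqref{sys} with $\dot z_\epsilon$
bounded. By Theorem \ref{thm:iso} it is the only one.

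Let $\beta(t)$ be the largest $r\in[0,\zeta_0]$ with $b(r)Y(t)\le\kappa$, and let $\beta(t)=0$ if
there is none. Then $\beta<\zeta_0$, and $\beta$ is nonincreasing. By the choice of
$\zeta_1,\zeta_2$ and the implicit function theorem, $\beta\in C^1([0,1])$.

For $t\le x_1$ the point $x$ is stable, so $z_\epsilon(t,x)=z_0(x)$. Let $x_1<t'<t$. Comparison
with a constant solution gives $z_\epsilon(t,x)\ge\beta(t)$. On the other hand,
$b(r)Y(t')>\kappa$ for all $r\in(\beta(t'),z_0(x)]$. During $[t',t]$, the solution thus moves at a
speed of order $1/\epsilon$ as long as it stays in a compact part of that interval. Hence
$\limsup_{\epsilon\to0}z_\epsilon(t,x)\le\beta(t')$. Letting $t'\uparrow t$, we obtain
\[
z_\epsilon(t,x)\to z(t,x)=\begin{cases}z_0(x)&\text{if }x_1\ge t,\\ \beta(t)&\text{if }x_1<t.\end{cases}
\]
This limit is stable and Lipschitz continuous in $L^1(\Omega)$. The displacements converge by
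Lemma \ref{l:cont}.

Finally, let $s<x_1<t$. For small $\epsilon$, the function $z_\epsilon(\cdot,x)$ runs through
$[\zeta_0,\zeta_1]$ between the times $s$ and $t$. Therefore
\[
\int_s^t\epsilon|\dot z_\epsilon|^2\dd r
=\int_s^t\big(b(z_\epsilon)Y-\kappa\big)|\dot z_\epsilon|\dd r
\ge\int_{\zeta_0}^{\zeta_1}\big(b(r)Y(0)-\kappa\big)\dd r=:D>0 .
\]
Integrating in $x$, applying Fatou's lemma and passing to the limit in \eqref{EI} gives
\eqref{anomalous}.\qed

\begin{remark}[Open questions]
We do not know whether solutions of \eqref{sys} are unique when \eqref{crit} fails. We have not
proved that the solutions of \cite{KRZ15} converge to ours as the coefficient of the
$q$-Laplacian tends to zero. Theorem \ref{thm:vv} leaves out the borderline case
$\max\theta''=0$, and it does not characterize the limit for general data under softening.
Complete damage, $g(0)=0$, is not covered.
\end{remark}

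\end{document}
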